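\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Unimodality of lecture hall $P$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Leander attached an Eulerian polynomial to each labeled poset $P$ with positive integer weights $s$, and asked when its coefficients are unimodal. We prove that they are unimodal for every sufficiently large labeled poset, provided that no weight is equal to one. A small proportion of unit weights may be allowed. If all weights exceed an absolute constant, then no assumption on the size of $P$ is needed. In particular, in large dimension every proper dilate of every order polytope has a unimodal $h^*$-polynomial. The case $s\equiv 1$, which is the unimodality form of the Neggers--Stanley conjecture, remains open.
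\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Fix positive integers $s_1,\ldots,s_n$. The integer solutions of $0\leq \lambda_1/s_1\leq\cdots\leq\lambda_n/s_n$ are known as $s$-\emph{lecture hall partitions}, after the case $s_i=i$ treated by Bousquet-M\'elou and Eriksson \cite{BME}. Br\"and\'en and Leander \cite{BL} placed the variables on an arbitrary labeled poset $P$ instead of a chain, and so merged the subject with Stanley's $P$-partitions \cite{EC1}. Their $(P,s)$-Eulerian polynomial $A_{(P,s)}(t)$ is the $h^*$-polynomial of a half-open lattice polytope. They asked for which pairs $(P,s)$ it is real-rooted, and for which it is unimodal \cite[Section 5]{BL}.

For $s\equiv 1$ these are the questions behind the Neggers--Stanley conjecture. Real-rootedness fails \cite{BCount,SCount}. Unimodality is open, although it holds for sign-graded posets \cite{RW,sign} and for naturally labeled posets of width two \cite{AJ}. For other weights the known answers put strong conditions on the pair. The polynomial is real-rooted for chains \cite{SV}, for ordinal sums of anti-chains with $s$ constant on each summand \cite{BL}, and for rooted forests \cite{JM}. It is unimodal when the polytope is closed and Gorenstein, by \cite{BS} and \cite{APPS}; see also \cite{GS}. For an arbitrary poset and a constant weight $r$, a general theorem on dilations gives real-rootedness once $r>|P|$ \cite{Joch}. The integer decomposition property, proved for these polytopes in \cite{BS}, cannot settle the question by itself, since Ferroni has shown that it does not imply unimodality \cite{Fer}.

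We prove that $A_{(P,s)}(t)$ is unimodal for \emph{every} sufficiently large labeled poset as soon as all weights are at least $2$ (Theorem \ref{main}). The polynomial is a sum of real-rooted polynomials, one for each linear extension of $P$. The point is to show that the summands are wide compared with the spread of their centers. In Section \ref{gaps} we set this up in probabilistic terms. In Section \ref{three} we compute variances, and find that each summand has variance at least about $|P|/18$. In Section \ref{conc} we use Pr\'ekopa's theorem to show that the whole sum has Gaussian tails, with variance parameter less than $|P|/9$. In Section \ref{uni} we prove that a ratio less than two forces unimodality. Section \ref{appl} contains consequences, and a statement of what is left open.

\section{Descents as sums of gaps}\label{gaps}
Let $P=([p],\preceq)$ be a partial order on $[p]=\{1,\ldots,p\}$, and let $s:[p]\to\ZZ_+$. The symbol $<$ refers to the usual order on numbers. Following \cite{BL}, a map $f:[p]\to\ZZ$ is a $(P,s)$-\emph{partition} if $f(x)/s(x)\leq f(y)/s(y)$ whenever $x\prec y$, with strict inequality if also $x>y$. Let $\Omega(n)$ count those with $0\leq f(x)/s(x)\leq n$ for all $x$. Then $A_{(P,s)}(t)$ is defined by
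$$
\sum_{n\geq 0}\Omega(n)t^n=\frac{A_{(P,s)}(t)}{(1-t)^{p+1}}.
$$
Throughout, $u$ denotes the number of $x\in[p]$ with $s(x)=1$.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $p_0$ with the following property. If $P$ is a labeled poset with $p\geq p_0$ elements and $u\leq cp$, then the coefficients of $A_{(P,s)}(t)$ form a unimodal sequence.
\end{theorem}

Let $\hat P$ be obtained from $P$ by adding a least element $0$ and a greatest element $p+1$, both of weight $1$. We write a linear extension $\pi\in\LL(P)$ as $\pi_0\pi_1\cdots\pi_{p+1}$, with $\pi_0=0$ and $\pi_{p+1}=p+1$. A \emph{coloring} assigns to each $x\in\hat P$ a number $\theta_x\in\{0,1/s(x),\ldots,(s(x)-1)/s(x)\}$. For $x\neq y$ define the \emph{gap}
$$
\gamma(x,y)=\begin{cases}
\theta_y-\theta_x+1, &\mbox{if } \theta_x>\theta_y, \mbox{ or } \theta_x=\theta_y \mbox{ and } x>y,\\
\theta_y-\theta_x, &\mbox{otherwise.}
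\end{cases}
$$
Thus $\gamma(x,y)$ is the representative of $\theta_y-\theta_x$ modulo $1$ that lies in $[0,1)$ if $x<y$, and in $(0,1]$ if $x>y$. For distinct $x,y,z$ we have
\begin{equation}\label{cyc}
\gamma(x,y)+\gamma(y,x)=1,\qquad \gamma(x,y)+\gamma(y,z)+\gamma(z,x)\in\{1,2\}.
\end{equation}
The integer
$$
D=D(\pi,\theta)=\sum_{i=0}^p\gamma(\pi_i,\pi_{i+1})
$$
is the number of descents of the colored linear extension $(\pi,\theta)$, in the sense of \cite{BL}. The first identity in the next lemma is \cite[Corollary 3.7]{BL}. For order polynomials the log-concavity is known, see \cite{Brenti,CPP}, and we use the same kind of correlation argument as \cite{CPP}.

\begin{lemma}\label{ehr}
We have $A_{(P,s)}(t)=\sum_{\pi,\theta}t^{D(\pi,\theta)}$. Each of the two series
$$
\frac{\sum_{\pi,\theta}t^{D(\pi,\theta)}}{(1-t)^{p+1}}\quad\mbox{ and }\quad \frac{\sum_{\pi,\theta}t^{p+1-D(\pi,\theta)}}{(1-t)^{p+1}}
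$$
has log-concave coefficients with no internal zeros.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the set of order preserving maps $f:\hat P\to\RR$ such that $f(x)\in s(x)^{-1}\ZZ$ for all $x$, and $f(x)<f(y)$ whenever $x\prec y$ and $x>y$. Let $\mathcal{F}(m,n)$ be the subset where $f(0)=m$ and $f(p+1)=n$. Then $\Omega(n)=|\mathcal{F}(0,n)|$.

Suppose $f\in\mathcal{F}$ and $f(0)=0$. Sorting $\hat P$ by the values of $f$, with ties broken by increasing labels, gives a linear extension $\pi$. Reducing $f$ modulo $1$ gives a coloring $\theta$. The maps that give rise to a fixed pair $(\pi,\theta)$ are obtained by choosing
$$
f(\pi_{i+1})-f(\pi_i)\in\gamma(\pi_i,\pi_{i+1})+\NN,\qquad 0\leq i\leq p,
$$
freely. Hence the first series is $\sum_n\Omega(n)t^n$.

The set $\mathcal{F}$ is a distributive lattice under pointwise minimum and maximum, and it is invariant under adding integers. Daykin's inequality \cite{Day} says that $|A||B|\leq|A\wedge B||A\vee B|$ for finite subsets of a distributive lattice. Therefore
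$$
\Omega(n-1)\Omega(n+1)=|\mathcal{F}(1,n)||\mathcal{F}(0,n+1)|\leq|\mathcal{F}(0,n)||\mathcal{F}(1,n+1)|=\Omega(n)^2.
$$

For the second series, require strictness when $x\prec y$ and $x<y$ instead. Break ties by decreasing labels, and let $\theta$ be the reduction of $-f$. The differences now range over $1-\gamma(\pi_i,\pi_{i+1})+\NN$, and the rest of the argument is unchanged. Both coefficient sequences are weakly increasing, so they have no internal zeros.
\end{proof}

From now on $\pi$ and $\theta$ are independent and uniformly random. The numbers $a_k=\PP(D=k)$ are then proportional to the coefficients of $A_{(P,s)}(t)$. Let
$$
q_\pi(k)=\PP(D=k\mid\pi),\quad \mu_\pi=\EE[D\mid\pi],\quad \sigma_\pi^2=\Var(D\mid\pi),\quad \mu=\EE D.
$$
Up to a constant factor, $\sum_kq_\pi(k)t^k$ is the $(P,s)$-Eulerian polynomial of the labeled chain $\pi_1\prec\cdots\prec\pi_p$. Such polynomials are real-rooted for all labelings and all weights. This is a case of \cite[Theorem 5.2]{BL}, which extends \cite{SV}, and it is also contained in \cite{JM}. The degree is at most $p$. Hence, \emph{given $\pi$, the variable $D$ is distributed as a sum of at most $p$ independent Bernoulli variables.} In particular $\sigma_\pi^2\leq p/4$.

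\section{Three consecutive letters}\label{three}
For distinct $x,y\in\hat P$ let $\ell_{xy}=\lcm(s(x),s(y))$. Modulo $1$, the difference $\theta_y-\theta_x$ is uniform on the multiples of $1/\ell_{xy}$. Therefore
$$
w(x,y):=\EE\gamma(x,y)-\frac12=\frac{\sgn(x-y)}{2\ell_{xy}},\qquad \Var\gamma(x,y)=\frac{1-\ell_{xy}^{-2}}{12}.
$$
Note that $w(y,x)=-w(x,y)$. For distinct $x,y,z$ define
\begin{align*}
\Phi(x,y,z)&=w(x,y)+w(y,z)+w(z,x),\\
T(x,y,z)&=\tfrac12\Var\gamma(x,y)+\tfrac12\Var\gamma(y,z)+2\Cov\big(\gamma(x,y),\gamma(y,z)\big).
\end{align*}
The function $\Phi$ is alternating, and $T(x,y,z)=T(z,y,x)$. We always have $|T|\leq 1/4$ and, by \eqref{cyc}, $|\Phi|\leq1/2$. Gaps of disjoint pairs are independent, so
\begin{align}
\mu_\pi&=\frac{p+1}{2}+\sum_{i=0}^pw(\pi_i,\pi_{i+1}),\label{mean}\\
\sigma_\pi^2&=\sum_{i=1}^pT(\pi_{i-1},\pi_i,\pi_{i+1})+\tfrac12\Var\gamma(\pi_0,\pi_1)+\tfrac12\Var\gamma(\pi_p,\pi_{p+1}).\label{var}
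\end{align}
The sum of three gaps in \eqref{cyc} equals $3/2\pm1/2$ and has mean $3/2+\Phi(x,y,z)$. Computing its variance gives
\begin{equation}\label{recip}
T(x,y,z)+T(y,z,x)+T(z,x,y)=\tfrac14-\Phi(x,y,z)^2.
\end{equation}
This is a version of Rademacher's three-term reciprocity law for Dedekind sums \cite{Rad}.

We also need the covariance term. Let $U_{xy}$ be the representative of $s(x)\theta_y$ modulo $1$ that lies in $[0,1)$ if $x<y$, and in $(0,1]$ if $x>y$. Given $\theta_y$, the gap $\gamma(x,y)$ is uniform on an arithmetic progression with $s(x)$ terms, difference $1/s(x)$ and first term $U_{xy}/s(x)$. Since $\gamma(y,z)=1-\gamma(z,y)$, conditioning on $\theta_y$ shows that
\begin{equation}\label{cov}
\Cov\big(\gamma(x,y),\gamma(y,z)\big)=-\frac{\Cov(U_{xy},U_{zy})}{s(x)s(z)},\qquad \Var U_{xy}=\frac{1-s(x)^2\ell_{xy}^{-2}}{12}.
\end{equation}

\begin{lemma}\label{floor}
If $s(x),s(z)\geq2$, then $T(x,y,z)\geq1/24$. Moreover, every $\pi\in\LL(P)$ satisfies
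$$
\sigma_\pi^2\geq\frac{p-1-2u}{18}.
$$
\end{lemma}

\begin{proof}
Apply the inequality $2\Cov(X,Y)\leq\Var X+\Var Y$ to $X=U_{xy}/s(x)$ and $Y=U_{zy}/s(z)$. By \eqref{cov} this gives
$$
T(x,y,z)\geq b(x,y)+b(z,y),\quad\mbox{ where }\quad b(x,y)=\frac{1-2s(x)^{-2}+\ell_{xy}^{-2}}{24}.
$$
If $s(x)\geq2$, then $b(x,y)\geq1/48$, which proves the first claim. If $x\in\{0,p+1\}$, then $b(x,y)=-\frac12\Var\gamma(x,y)$. Hence \eqref{var} shows that $\sigma_\pi^2$ is at least the sum of
$$
b(x,y)+b(y,x)=\frac{1-s(x)^{-2}-s(y)^{-2}+\ell_{xy}^{-2}}{12}\geq\frac{(1-s(x)^{-2})(1-s(y)^{-2})}{12}
$$
over the $p-1$ pairs $(x,y)=(\pi_i,\pi_{i+1})$ with $1\leq i<p$. Every term is nonnegative. If $s(x)=s(y)\geq2$, the term equals $(1-s(x)^{-2})/12\geq1/16$. If the two weights are different and at least $2$, it is at least $\frac1{12}\cdot\frac34\cdot\frac89=\frac1{18}$. At most $2u$ pairs contain an element of weight one.
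\end{proof}

For a sign $\varepsilon=\pm1$ let
$$
\Psi_\varepsilon(x,y,z)=\begin{cases}0,&\mbox{if } x\prec y\prec z,\\ \max\{\varepsilon\Phi(x,y,z),0\}^2,&\mbox{otherwise.}\end{cases}
$$

\begin{lemma}\label{ceiling}
There is an absolute constant $\alpha<1/9$ with the following property. Let $S\subseteq P$ consist of three elements of weight at least $2$, and let $\varepsilon=\pm1$. Then the average of $T+\Psi_\varepsilon$ over the linear extensions of the subposet $S$ is at most $\alpha$.
\end{lemma}

\begin{proof}
We first show that $|\Phi|\leq1/4$ on $S$. If $x<y<z$, then
$$
-2\Phi(x,y,z)=\ell_{xy}^{-1}+\ell_{yz}^{-1}-\ell_{xz}^{-1},
$$
which is at least $-1/2$. All multiples of $\ell_{xy}$ and of $\ell_{yz}$ are multiples of $s(y)$, and their common multiples are multiples of $\ell_{xz}$. Comparing densities, we see that the right hand side is at most $1/s(y)\leq1/2$.

Suppose $S$ has at most one relation. Then each element of $S$ is the middle letter of a third of the linear extensions. By \eqref{recip} the average of $T$ is $1/12-\Phi^2/3$. Since $\Phi$ is alternating, $\varepsilon\Phi$ is positive on at most two thirds of the linear extensions. The average of $T+\Psi_\varepsilon$ is thus at most $1/12+\Phi^2/3\leq5/48$.

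Suppose $S$ has exactly two relations, say $x$ is comparable to $y$ and to $z$. There are two linear extensions. Their middle letters are $y$ and $z$, and $\Phi$ takes opposite values on them. By \eqref{recip} and Lemma \ref{floor} the average is
$$
\tfrac12\big(\tfrac14-\Phi^2-T(y,x,z)\big)+\tfrac12\Phi^2=\tfrac18-\tfrac12T(y,x,z)\leq\tfrac5{48}.
$$

Suppose finally that $S$ is a chain $x\prec y\prec z$. We must bound
$$
T(x,y,z)=\frac1{12}-\frac{\ell_{xy}^{-2}+\ell_{yz}^{-2}}{24}-\frac{2\Cov(U_{xy},U_{zy})}{s(x)s(z)}.
$$
By \eqref{cov} we have $|\Cov(U_{xy},U_{zy})|<1/12$. There are three cases.

If $s(x)s(z)\geq8$, then $T\leq1/12+1/48=5/48$.

If $\{s(x),s(z)\}=\{2,3\}$, then $T\leq1/12-\Cov(U_{xy},U_{zy})/3$, which is less than $1/9$ for each value of $s(y)$. As $s(y)\to\infty$, the covariance tends to
$$
\int_0^1(\{2v\}-\tfrac12)(\{3v\}-\tfrac12)\,dv=\tfrac1{72},
$$
whatever the order of the labels. Hence the supremum of $T$ in this case is less than $1/9$.

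If $s(x)=s(z)=2$, write $\ell_{xy}=\ell_{yz}=2N$. Either $U_{xy}=U_{zy}$, and then $T\leq1/12$, or the two variables are $U$ and $U+\mathbf{1}_{\{U=0\}}$, where $U$ is uniform on $\{0,1/N,\ldots,(N-1)/N\}$. In the latter case their covariance is
$$
\Var U-\frac{\EE U}{N}=\frac{(N-1)(N-5)}{12N^2},\quad\mbox{ so }\quad T=\frac1{24}+\frac{12N-11}{48N^2}.
$$
Over the positive integers this is largest at $N=2$, where it equals $7/64<1/9$.
\end{proof}

\section{A concentration inequality}\label{conc}
Convexity of the order polytope has been used to study linear extensions since the work of Stanley \cite{StAF}; see also \cite{KL}. Here we translate the facets of the order cone by amounts proportional to $w$. The simplicial cones indexed by linear extensions can be translated along with them, and they still almost tile.

\begin{theorem}\label{mgf}
There is an absolute constant $C$ such that, for all $(P,s)$ and all $|\beta|\leq1/10$,
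$$
\log\EE\exp\Big(\beta(\mu_\pi-\mu)+\frac{\beta^2}{2}\sigma_\pi^2\Big)\leq\frac{\beta^2}{2}\Big(\alpha p+C(u+1+|\beta|p)\Big).
$$
\end{theorem}

\begin{proof}
All implied constants in this proof are absolute. We consider maps $f:\hat P\to\RR$ with $f(0)=0$, and the measure $\nu=e^{-f(p+1)}df$ on this copy of $\RR^{p+1}$. Let $K(\beta)$ be the polyhedron defined by
\begin{equation}\label{wall}
f(y)-f(x)\geq-\beta w(x,y)
\end{equation}
for all covering relations $x\prec y$ of $\hat P$, and let $V(\beta)=\nu(K(\beta))<\infty$. Note that $V(0)=|\LL(P)|$. Pr\'ekopa's theorem \cite{Pre} says that marginals of log-concave functions are log-concave. Since \eqref{wall} is linear in $(f,\beta)$, the function $\log V$ is concave.

For $\pi\in\LL(P)$, let $R_\pi$ be defined by imposing \eqref{wall} for all $(x,y)=(\pi_i,\pi_j)$, $i<j$, such that $x$ and $y$ are incomparable or $y$ covers $x$. Clearly $R_\pi\subseteq K(\beta)$. Two different linear extensions list some incomparable pair in opposite orders. Since $w$ is antisymmetric, the two regions then lie on opposite sides of a hyperplane. Hence
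$$
V(\beta)\geq\sum_{\pi\in\LL(P)}\nu(R_\pi).
$$

To estimate $\nu(R_\pi)$, let $w_i=w(\pi_i,\pi_{i+1})$ and $X_\pi=w_0+\cdots+w_p$, and use the coordinates
$$
E_i=f(\pi_{i+1})-f(\pi_i)+\beta w_i,\qquad 0\leq i\leq p.
$$
Then $f(p+1)=E_0+\cdots+E_p-\beta X_\pi$. Adjacent letters of $\pi$ are incomparable or form a cover, so the inequalities defining $R_\pi$ include $E_i\geq0$ for all $i$. The others have the form
\begin{equation}\label{events}
E_i+\cdots+E_{j-1}\geq\beta\big(w_i+\cdots+w_{j-1}-w(\pi_i,\pi_j)\big),\qquad d:=j-i\geq2.
\end{equation}
Thus $\nu(R_\pi)$ equals $e^{\beta X_\pi}$ times the probability that independent standard exponential variables $E_0,\ldots,E_p$ satisfy all these inequalities. They define increasing events, so by Harris' inequality \cite{Har} this probability is at least the product of the individual probabilities.

A sum of $d$ standard exponential variables is less than $a\geq0$ with probability at most $a^d/d!$. The right hand side of \eqref{events} is at most $d|\beta|$, so the inequality fails with probability at most $(e|\beta|)^d$. We use this bound for $d\geq3$. For $d=2$ the right hand side is $\beta\Phi(\pi_i,\pi_{i+1},\pi_{i+2})$, and the inequality is not imposed when $\pi_i\prec\pi_{i+1}\prec\pi_{i+2}$. The failure probability is then at most $\frac12\beta^2\Psi_\varepsilon(\pi_i,\pi_{i+1},\pi_{i+2})$, where $\varepsilon$ is the sign of $\beta$. There are at most $p$ inequalities for each $d$. We conclude that
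\begin{equation}\label{lower}
\frac{V(\beta)}{V(0)}\geq\EE\exp\Big(\beta X_\pi-\frac{\beta^2}{2}\Psi_\pi-O(|\beta|^3p)\Big),
\end{equation}
where $\Psi_\pi=\sum_{i=1}^p\Psi_\varepsilon(\pi_{i-1},\pi_i,\pi_{i+1})$.

By Jensen's inequality, \eqref{lower} gives $\log V(\beta)\geq\log V(0)+\beta\,\EE X_\pi-O(\beta^2p)$ for $\beta$ of either sign. A concave function with this property has derivative $\EE X_\pi$ at $0$, and it lies below its tangent line. So $V(\beta)/V(0)\leq e^{\beta\EE X_\pi}$. By \eqref{mean} we have $X_\pi-\EE X_\pi=\mu_\pi-\mu$, and \eqref{lower} becomes
\begin{equation}\label{key}
\EE\exp\Big(\beta(\mu_\pi-\mu)-\frac{\beta^2}{2}\Psi_\pi\Big)\leq e^{O(|\beta|^3p)}.
\end{equation}

Let $Z$ be the expectation in the statement of the theorem. Let $Q$ be the probability measure on $\LL(P)$ proportional to $\exp(\beta\mu_\pi+\beta^2\sigma_\pi^2/2)$. The left hand side of \eqref{key} equals $Z\cdot\EE_Q\exp(-\beta^2(\sigma_\pi^2+\Psi_\pi)/2)$. Jensen's inequality therefore gives
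$$
\log Z\leq\frac{\beta^2}{2}\,\EE_Q[\sigma_\pi^2+\Psi_\pi]+O(|\beta|^3p).
$$
By \eqref{var}, the variable $\sigma_\pi^2+\Psi_\pi$ is $O(1)$ plus the sum of $(T+\Psi_\varepsilon)(\pi_{i-1},\pi_i,\pi_{i+1})$ over $2\leq i\leq p-1$. Fix such an $i$, and condition on all letters of $\pi$ outside the positions $i-1,i,i+1$. The three remaining letters form a subposet $S$, and their possible orders are exactly the linear extensions of $S$. By \eqref{mean} and \eqref{var}, reordering them changes $\mu_\pi$ and $\sigma_\pi^2$ by $O(1)$. So under $Q$ these orders are equally likely up to factors $1+O(|\beta|)$. If $S$ has no element of weight one, Lemma \ref{ceiling} bounds the conditional expectation of the $i$th term by $\alpha+O(|\beta|)$. Otherwise the term is at most $1/2$, and for each $\pi$ this case occurs for at most $3u$ values of $i$. Hence $\EE_Q[\sigma_\pi^2+\Psi_\pi]\leq\alpha p+O(u+1+|\beta|p)$, and the theorem follows.
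\end{proof}

The inequality $18\alpha<2$ now enters. Fix $\kappa\in(0,1)$ with $18\alpha<1+\kappa$. Combining Lemma \ref{floor} and Theorem \ref{mgf} gives the following.

\begin{corollary}\label{hyp}
There are absolute constants $c,\beta_0>0$ such that the following holds for $u\leq cp$ and $p$ sufficiently large. With $\sigma^2=(p-1-2u)/18$,
\begin{equation}\label{H1}
p/20\leq\sigma^2\leq\sigma_\pi^2\leq p/4\quad\mbox{ for all }\pi\in\LL(P),
\end{equation}
and for $|\beta|\leq\beta_0$,
\begin{equation}\label{H2}
\EE\exp\Big(\beta(\mu_\pi-\mu)+\frac{\beta^2}{2}(\sigma_\pi^2-\sigma^2)\Big)\leq\exp\Big(\frac{\kappa\beta^2\sigma^2}{2}\Big).
\end{equation}
\end{corollary}

\section{Unimodality}\label{uni}
In this section we assume $u\leq cp$, with $c$ as in Corollary \ref{hyp}. Let $\varphi$ be the standard normal density, and write $\nabla q(k)=q(k)-q(k-1)$. The first lemma collects standard estimates for sums of Bernoulli variables, see \cite{Pit}. We include a proof of the form we need.

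\begin{lemma}\label{bern}
Let $q$ be the distribution of a sum $Z$ of independent Bernoulli variables, with mean $m$ and variance $v^2$.
\begin{enumerate}
\item For $j=0,1,2$, the quantity $\sup_k|v^{j+1}\nabla^jq(k)-\varphi^{(j)}((k-m)/v)|$ tends to $0$ as $v\to\infty$, uniformly over all such sums.
\end{enumerate}
If $v$ exceeds a suitable absolute constant, then also:
\begin{enumerate}
\setcounter{enumi}{1}
\item $|\nabla q(k)|\leq v^{-2}$ for all $k$, and $\nabla q(k)\geq q(k)/(2v)$ for $k\leq m-v$;
\item if $0<\eta\leq1/10$ and $|k-m|\leq\eta v^2$, then
$$
q(k)\geq\frac1{3v}\exp\Big(-e^{2\eta}\frac{(k-m)^2}{2v^2}\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion,
$$
v^{j+1}\nabla^jq(k)=\frac1{2\pi}\int_{-\pi v}^{\pi v}\EE e^{iy(Z-m)/v}\,\big(v(1-e^{iy/v})\big)^je^{-iy(k-m)/v}\,dy.
$$
The characteristic function tends to $e^{-y^2/2}$ by Lyapunov's theorem. Its modulus is at most $\exp(-2v^2\sin^2(y/2v))\leq e^{-2y^2/\pi^2}$. Dominated convergence gives (1), and with it the first claim in (2).

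By (1) we have $\nabla q(k)/q(k)=(1+o(1))/v$ at $k=\lfloor m-v\rfloor$. Since $q$ is log-concave with no internal zeros, the second claim in (2) follows.

For (3), let $\Lambda(\beta)=\log\EE e^{\beta(Z-m)}$. The distribution $q_\beta(k)=q(k)e^{\beta(k-m)-\Lambda(\beta)}$ is again that of a sum of independent Bernoulli variables. Its variance $\Lambda''(\beta)$ lies between $e^{-|\beta|}v^2$ and $e^{|\beta|}v^2$, as one checks for each summand. Hence $q_\beta$ has mean $k$ for some $|\beta|\leq2\eta$, and then $q_\beta(k)\geq1/(3v)$ by (1). Finally,
$$
\Lambda(\beta)-\beta(k-m)\geq e^{-2\eta}\frac{v^2\beta^2}{2}-\beta(k-m)\geq-e^{2\eta}\frac{(k-m)^2}{2v^2}.\qedhere
$$
\end{proof}

The next lemma explains the role of the factor two. Its proof uses the familiar duality between exponential moments and relative entropy, as in \cite{BG}.

\begin{lemma}\label{gauss}
Let $Y$ be a random variable with $\EE e^{\lambda Y}\leq e^{\kappa\lambda^2/2}$ for all $\lambda\in\RR$, where $0<\kappa<1$. Then $g(x)=\EE\varphi(x-Y)$ has exactly one critical point $x_0$, and $g''(x_0)<0$.
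\end{lemma}

\begin{proof}
The hypothesis implies $\EE Y=0$ and $\EE Y^2\leq\kappa$. Fix $x$, and let $Q$ be the probability measure with density $\rho=e^{-(x-Y)^2/2}/z$, where $z=\EE e^{-(x-Y)^2/2}$. Then
$$
g'(x)/g(x)=\EE_QY-x,\qquad g''(x)/g(x)=\EE_Q(x-Y)^2-1.
$$
Suppose $g'(x)=0$. Two applications of Jensen's inequality give
$$
\log z\geq-\frac{x^2+\kappa}{2},\qquad \EE_Q\log\rho\geq x\,\EE_QY-\log\EE e^{xY}\geq\frac{x^2}{2}.
$$
Hence $\EE_Q(x-Y)^2=-2\log z-2\EE_Q\log\rho\leq\kappa<1$, and so $g''(x)<0$. Every critical point is thus a strict local maximum, so there is at most one. There is at least one, because $g$ is positive and tends to $0$ at $\pm\infty$.
\end{proof}

\begin{proposition}\label{tails}
There is an absolute constant $M$ such that, for $p$ sufficiently large, $a_{k-1}\leq a_k$ whenever $k\leq\mu-M\sigma$, and $a_k\geq a_{k+1}$ whenever $k\geq\mu+M\sigma$.
\end{proposition}

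\begin{proof}
We only use that $D$ takes values in $\{0,\ldots,p+1\}$, its conditional Bernoulli structure, Lemma \ref{ehr} and Corollary \ref{hyp}. All of these apply equally to $p+1-D$, so it suffices to prove the first claim. Below, $p$ is assumed large in terms of the absolute constants that have been chosen.

By \eqref{H1} we have $\sigma\leq\sigma_\pi\leq3\sigma$. Let $B=\PP(\mu_\pi<k+3\sigma)$. Lemma \ref{bern}(2) gives
\begin{equation}\label{goodbad}
a_k-a_{k-1}\geq\frac1{6\sigma}\,\EE\big[q_\pi(k)\mathbf{1}_{\{\mu_\pi\geq k+3\sigma\}}\big]-\frac{B}{\sigma^2}.
\end{equation}
Fix $0<\eta\leq1/10$ with $e^{2\eta}<1/\kappa$, and let $\delta=\min\{\eta/40,\kappa\beta_0/20\}$.

\smallskip
\noindent\emph{Moderate deviations.} Suppose $k=\mu-x\sigma$, where $x\geq5$ and $x\sigma\leq\delta p$. Apply \eqref{H2} with $\beta=-(x-3)/(\kappa\sigma)$. Markov's inequality gives $B\leq e^{-(x-3)^2/(2\kappa)}$. It also follows from \eqref{H2} that $\Var\mu_\pi\leq\sigma^2$. So $|\mu_\pi-\mu|\leq2\sigma$ with probability at least $3/4$. For these $\pi$ we have $3\sigma\leq\mu_\pi-k\leq(x+2)\sigma\leq\eta\sigma_\pi^2$. By Lemma \ref{bern}(3) and \eqref{goodbad},
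$$
\sigma^2(a_k-a_{k-1})\geq\frac1{72}\exp\Big(-e^{2\eta}\frac{(x+2)^2}{2}\Big)-\exp\Big(-\frac{(x-3)^2}{2\kappa}\Big).
$$
Since $e^{2\eta}<1/\kappa$, this is positive for all $x\geq M$, where $M\geq5$ is an absolute constant.

\smallskip
\noindent\emph{Large deviations.} Suppose $k\leq\mu-\delta p$. By \eqref{goodbad} we may assume $B>0$. Let $F(y)=\PP(D\leq y)$. If $\mu_\pi\geq k+3\sigma$, then $q_\pi$ is weakly increasing up to $k$, so $\PP(D\leq k\mid\pi)\leq(p+2)q_\pi(k)$. The expectation in \eqref{goodbad} is therefore at least $(F(k)-B)/(p+2)$. As $\sigma^2\geq p/20$, it suffices to prove
\begin{equation}\label{want}
F(k)\geq pB.
\end{equation}
Let $\beta_1=\min\{\beta_0/2,\delta\}$ and $\epsilon=\min\{\beta_1/1000,\eta/60\}$.

If $\mu_\pi<k+3\sigma$, then $j=\lfloor\mu_\pi-2\epsilon p\rfloor$ satisfies $j\leq k-\epsilon p$ and $|j-\mu_\pi|\leq3\epsilon p\leq\eta\sigma_\pi^2$. Applying Lemma \ref{bern}(3) to $q_\pi(j)$, we get
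\begin{equation}\label{down}
F(k-\epsilon p)\geq p^{-1}e^{-180\epsilon^2p}B>0.
\end{equation}

For $\beta>0$, let $D_\beta$ be a random variable with $\PP(D_\beta=j)$ proportional to $a_je^{-\beta j}$. By \eqref{down} we may choose $\beta$ so that $\EE D_\beta=k-\epsilon p/2$. We claim that $\beta\geq\beta_1$. Indeed, the function $\Lambda(\lambda)=\log\EE e^{-\lambda(D-\mu)}$ is convex and nonnegative. Hoeffding's lemma, applied given $\pi$, and \eqref{H2} show that $\Lambda(\lambda)\leq\lambda^2p/4$ for $0\leq\lambda\leq\beta_0$. Hence
$$
\Lambda'(\beta_1)\leq\Lambda(2\beta_1)/\beta_1\leq\beta_1p\leq\delta p<\mu-\EE D_\beta=\Lambda'(\beta),
$$
which proves the claim.

Put $t=e^{-\beta}$. Let $G$ be a sum of $p+1$ independent geometric variables with distribution $(1-t)t^j$, $j\in\NN$, independent of $D_\beta$. The distribution of $N=D_\beta+G$ is proportional to $\Omega(n)t^n$, so it is log-concave by Lemma \ref{ehr}. Apply Jensen's inequality to the concave piecewise linear interpolation of $\log\PP(N=n)$. This yields an integer $n$ with $|n-\EE N|\leq1$ and $\PP(N=n)\geq e^{-H}$, where $H$ is the entropy of $N$. Among distributions on $\NN$ with a given mean the geometric one has the largest entropy, so $e^H\leq e(\EE N+1)$. Since $t\leq e^{-\beta_1}$, we have $\EE N=O(p)$ and $\EE(G-\EE G)^4=O(p^2)$. In particular $\PP(|G-\EE G|>\epsilon p/8)=O(p^{-2})$. It follows that
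$$
\PP\big(|D_\beta-\EE D_\beta|\leq\epsilon p/4\big)\geq c_1/p
$$
for an absolute constant $c_1>0$. Consequently
$$
t^{k-3\epsilon p/4}F(k)\geq\sum_{k-3\epsilon p/4\leq j\leq k}a_jt^j\geq\frac{c_1}{p}\sum_ja_jt^j\geq\frac{c_1}{p}\,t^{k-\epsilon p}F(k-\epsilon p).
$$
Together with \eqref{down} this gives
$$
F(k)\geq c_1p^{-2}\exp\big((\beta_1/4-180\epsilon)\epsilon p\big)B.
$$
Since $180\epsilon<\beta_1/4$, we obtain \eqref{want} for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is a sequence of pairs $(P,s)$ with $p\to\infty$ and $u\leq cp$, for none of which $(a_k)$ is unimodal. For each pair let
$$
Y_p=\frac{\mu_\pi-\mu+\sqrt{\sigma_\pi^2-\sigma^2}\,\xi}{\sigma},\qquad g_p(x)=\EE\varphi(x-Y_p),
$$
where $\xi$ is a standard normal variable independent of $\pi$. By \eqref{H2} we have $\EE e^{\lambda Y_p}\leq e^{\kappa\lambda^2/2}$ for $|\lambda|\leq\beta_0\sigma$. After passing to a subsequence, $Y_p$ converges in distribution to a variable $Y$. By Fatou's lemma, $Y$ satisfies the hypothesis of Lemma \ref{gauss}. Let $g$ and $x_0$ be as in that lemma. All derivatives of $\varphi$ are bounded, so $g_p^{(j)}\to g^{(j)}$ locally uniformly for each $j$.

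Integrating out $\xi$ gives
$$
g_p(x)=\EE\Big[\frac{\sigma}{\sigma_\pi}\,\varphi\Big(\frac{\mu+\sigma x-\mu_\pi}{\sigma_\pi}\Big)\Big].
$$
Let $x_k=(k-\mu)/\sigma$. Since $\sigma\leq\sigma_\pi$, averaging Lemma \ref{bern}(1) over $\pi$ shows that
$$
\sigma^{j+1}\nabla^ja_k=g^{(j)}(x_k)+o(1),\qquad j=1,2,
$$
uniformly for $x_k$ in any bounded interval.

Choose $\zeta>0$ so that $g''<0$ on $[x_0-2\zeta,x_0+2\zeta]$, and choose $M'>\max\{M+1,|x_0|+2\zeta\}$. For large $p$ we then have
\begin{itemize}
\item $\nabla a_k>0$ if $-M'\leq x_k\leq x_0-\zeta$,
\item $\nabla^2a_k<0$ if $|x_k-x_0|\leq2\zeta$, and
\item $\nabla a_k<0$ if $x_0+\zeta\leq x_k\leq M'$.
\end{itemize}
By Proposition \ref{tails}, we also have $\nabla a_k\geq0$ if $x_k\leq-M'$, and $\nabla a_k\leq0$ if $x_k\geq M'$. So $(a_k)$ is unimodal for large $p$, a contradiction.
\end{proof}

\section{Applications}\label{appl}
For large weights the assumption on the size of $P$ can be removed.

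\begin{corollary}\label{allp}
There is an absolute constant $s_0$ such that $A_{(P,s)}(t)$ is unimodal for every labeled poset $P$ and every $s$ with $s(x)\geq s_0$ for all $x\in P$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to treat each of the finitely many labeled posets with $p<p_0$. As $\min_xs(x)\to\infty$, the colors $\theta_1,\ldots,\theta_p$ converge in distribution to independent uniform variables on $[0,1]$. Hence $a_0\to0$, while $a_1,\ldots,a_p$ tend to the Eulerian numbers divided by $p!$. These are positive and strictly log-concave. So when all weights are large, $a_0<a_1$ and $a_1,\ldots,a_p$ is positive and log-concave.
\end{proof}

If $P$ is naturally labeled and $s\equiv r$, then $\Omega(n)$ is the Ehrhart polynomial of the $r$th dilate of the order polytope of $P$. The chain polytope of $P$ has the same Ehrhart polynomial as the order polytope \cite{TwoPol}. We obtain the following.

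\begin{corollary}\label{dil}
Let $\mathcal{P}$ be the order polytope or the chain polytope of a poset with $p$ elements. The $h^*$-polynomial of $r\mathcal{P}$ is unimodal for all $r\geq2$ if $p\geq p_0$, and for all $r\geq s_0$ whatever the value of $p$.
\end{corollary}

\begin{remark}
Our results do not answer the unimodality question of \cite{BL} completely. They show that a non-unimodal $A_{(P,s)}(t)$ must either have $p<p_0$ and some weight below $s_0$, or have more than $cp$ weights equal to one. The second case contains the unimodality form of the Neggers--Stanley conjecture. The method does not reach it, because $\sigma_\pi=0$ when $s\equiv1$. We have not computed $c$, $p_0$ or $s_0$, and we do not know whether the polynomials in Theorem \ref{main} are log-concave.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APPS} K.~A. Adiprasito, S.~A. Papadakis, V. Petrotou and J. Steinmeyer, Beyond positivity in Ehrhart theory, arXiv:2210.10734.

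\bibitem{AJ} P. Alexandersson and A. Jal, Rook matroids and log-concavity of $P$-Eulerian polynomials, arXiv:2410.00127.

\bibitem{BG} S.~G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, J. Funct. Anal. 163 (1999), 1--28.

\bibitem{BME} M. Bousquet-M\'elou and K. Eriksson, Lecture hall partitions, Ramanujan J. 1 (1997), 101--111.

\bibitem{BCount} P. Br\"and\'en, Counterexamples to the Neggers--Stanley conjecture, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.

\bibitem{sign} P. Br\"and\'en, Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture, Electron. J. Combin. 11 (2004), no. 2, Research Paper 9.

\bibitem{BL} P. Br\"and\'en and M. Leander, Lecture hall $P$-partitions, arXiv:1609.02790.

\bibitem{BS} P. Br\"and\'en and L. Solus, Some algebraic properties of lecture hall polytopes, arXiv:1911.12459.

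\bibitem{Brenti} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, Mem. Amer. Math. Soc. 81 (1989), no. 413.

\bibitem{CPP} S.~H. Chan, I. Pak and G. Panova, Effective poset inequalities, SIAM J. Discrete Math. 37 (2023), 1842--1880.

\bibitem{Day} D.~E. Daykin, A lattice is distributive iff $|A||B|\leq|A\vee B||A\wedge B|$, Nanta Math. 10 (1977), 58--60.

\bibitem{Fer} L. Ferroni, Unimodality shenanigans in Ehrhart theory, arXiv:2609.10513.

\bibitem{GS} N. Gustafsson and L. Solus, Derangements, Ehrhart theory, and local $h$-polynomials, arXiv:1807.05246.

\bibitem{Har} T.~E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{Joch} K. Jochemko, On the real-rootedness of the Veronese construction for rational formal power series, Int. Math. Res. Not. IMRN (2018), no. 15, 4780--4798.

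\bibitem{JM} K. Jochemko and K. Menon, Weighted lattice point enumeration in lecture hall order polytopes, arXiv:2609.17250.

\bibitem{KL} J. Kahn and N. Linial, Balancing extensions via Brunn--Minkowski, Combinatorica 11 (1991), 363--368.

\bibitem{Pit} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, J. Combin. Theory Ser. A 77 (1997), 279--303.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{Rad} H. Rademacher, Generalization of the reciprocity formula for Dedekind sums, Duke Math. J. 21 (1954), 391--397.

\bibitem{RW} V. Reiner and V. Welker, On the Charney--Davis and Neggers--Stanley conjectures, J. Combin. Theory Ser. A 109 (2005), 247--280.

\bibitem{SV} C.~D. Savage and M. Visontai, The $s$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

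\bibitem{StAF} R.~P. Stanley, Two combinatorial applications of the Aleksandrov--Fenchel inequalities, J. Combin. Theory Ser. A 31 (1981), 56--65.

\bibitem{TwoPol} R.~P. Stanley, Two poset polytopes, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem{EC1} R.~P. Stanley, Enumerative Combinatorics, Vol.~1, second edition, Cambridge University Press, 2012.

\bibitem{SCount} J.~R. Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge, Trans. Amer. Math. Soc. 359 (2007), 1115--1128.

\end{thebibliography}
\end{document}
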